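\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\usepackage{sectsty}
\allsectionsfont{\sffamily}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{MainAgain}{Theorem~\ref{main}}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\chil}{\chi_{\ell}}
\newcommand{\chip}{\chi_{OL}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\claim}[2]{\smallskip{\bf Claim #1.}~{\it #2}~~}

\begin{document}
\title{A short proof for painting claw-free graphs\\ with $\Delta-1$ colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cranston and Rabern that
$\chip(G)\le\Delta(G)-1$ for each quasi-line graph $G$ with $\Delta(G)\ge 69$
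and $\omega(G)<\Delta(G)$. The proof needs neither the Chudnovsky--Seymour
structure theorem nor a computer. It applies to all claw-free graphs, and it
lowers 69 to 50.
\end{abstract}

\section{Introduction}
By Brooks' Theorem, a graph with maximum degree $\Delta\ge3$ can be colored with
$\Delta$ colors unless it contains $K_{\Delta+1}$. In 1977, Borodin and
Kostochka proposed that once $\Delta\ge 9$, cliques are also the only obstacle
to saving one more color.

\begin{conj}[Borodin--Kostochka~\cite{BK}]
\label{BK-conj}
Every graph $G$ with $\Delta(G)\ge9$ and $\omega(G)<\Delta(G)$ is
$(\Delta(G)-1)$-colorable.
\end{conj}

Reed~\cite{Reed} settled the case $\Delta(G)\ge10^{14}$, and Cranston and
Rabern~\cite{CR-claw} the case of claw-free graphs. Proofs of the full
conjecture have just been posted by Wang~\cite{Wang} and by B.~Rabern and
Vlessis~\cite{RV}. These results concern ordinary coloring. For list-coloring,
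the bound was proved for $\Delta(G)\ge10^{20}$ by Choi, Kierstead, and
Rabern~\cite{CKR}, and for $\Delta(G)\ge3\cdot10^9$ by Dvo\v{r}\'ak, Kang, and
Mik\v{s}an\'ik~\cite{DKM}. Our subject is the following result on online
list-coloring, also called painting.

\begin{thm}[Cranston--Rabern~\cite{CR}]
\label{CR-thm}
Every quasi-line graph $G$ with $\Delta(G)\ge69$ and $\omega(G)<\Delta(G)$ has
$\chip(G)\le\Delta(G)-1$, and Painter can win by combining the Alon--Tarsi
Theorem with the kernel method.
\end{thm}

The proof in~\cite{CR}, which is the only one we know of, starts from the
structure theorem of Chudnovsky and Seymour~\cite{CS}. It treats circular
interval graphs, homogeneous pairs of cliques, and interval 2-joins in turn,
using nineteen small orientations that are certified by counting Eulerian
subgraphs. What remains is the case of line graphs, for which it uses a theorem
of Borodin, Kostochka, and Woodall~\cite{BKW}, a degeneracy bound, and ten
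rounds of discharging. We use none of these, and we prove a little more.

\begin{thm}
\label{main}
Let $\Delta\ge50$ be an integer. If $G$ is claw-free, $\Delta(G)\le\Delta$, and
$\omega(G)<\Delta$, then $\chip(G)\le\Delta-1$. Moreover, Painter can win by
partitioning $V(G)$ and playing on each part according to either the
Alon--Tarsi Theorem or the kernel method.
\end{thm}

Quasi-line graphs are claw-free, so this contains Theorem~\ref{CR-thm}. For
claw-free graphs with $\Delta(G)\ge69$, the list-coloring bound is deduced
in~\cite{CR} from a further reduction in~\cite{CR-claw}, and the online bound is
announced there as unpublished work.

The proof has two steps. In Section~\ref{structure} we show that a graph with no
reducible set has no induced $K_6-e$. The only computation this needs is one
coefficient of a Vandermonde determinant. As a result, distinct maximal cliques
share at most three vertices, and each vertex lies in one or two large cliques.
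In Section~\ref{counting} we use a single count to show that these cliques meet
each other, directly or through edges, often enough to give a reducible set
after all. The definition of reducibility comes from~\cite{CR}, as does the idea
of taking a large cut before applying the kernel method. We credit other
borrowed ideas where they occur.

\subsection{Definitions}
Graphs are finite and simple. We write $N(v)$ and $N[v]$ for the open and closed
neighborhoods of $v$, and let $d(v)=|N(v)|$ and $d_U(v)=|N(v)\cap U|$. A
\emph{claw} is an induced $K_{1,3}$. A graph is \emph{quasi-line} if each
neighborhood is a union of two cliques. We view cliques as sets of vertices.

Given a function $f:V(G)\to\mathbb{Z}^+$, Lister and Painter play the following
game. In each round Lister presents a nonempty set of uncolored vertices, and
Painter colors an independent subset of it. Painter loses if some vertex $v$ is
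still uncolored after being presented $f(v)$ times, and otherwise wins. We call
$G$ \emph{$f$-paintable} if Painter has a winning strategy. The least constant
$k$ for which $G$ is $k$-paintable is $\chip(G)$. It is at least the list
chromatic number $\chil(G)$.

\subsection{Painting from Polynomials and Kernels}
We use each vertex also as the name of a variable. The \emph{graph polynomial}
of $G$, defined up to sign, is $\prod_{uv\in E(G)}(u-v)$. We need the
Alon--Tarsi Theorem in its polynomial form. (Up to sign, the coefficient below
is the difference between the numbers of even and odd Eulerian subgraphs in an
orientation with outdegrees $k(v)$.)

\begin{thm}[Alon--Tarsi~\cite{AT}, Schauz~\cite{Schauz-AT}]
\label{AT-thm}
If $\prod_v v^{k(v)}$ has nonzero coefficient in the graph polynomial of $G$,
and $k(v)<f(v)$ for all $v$, then $G$ is $f$-paintable.
\end{thm}

For the kernel method, we allow an orientation to direct an edge both ways. A
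\emph{kernel} is an independent set that contains an outneighbor of every vertex
outside it. An orientation is \emph{kernel-perfect} if all its induced
subdigraphs have kernels.

\begin{lem}[Bondy--Boppana--Siegel, see~\cite{AT}; Schauz~\cite{Schauz-paint}]
\label{BBS}
If $G$ has a kernel-perfect orientation with $d^+(v)<f(v)$ for all $v$, then $G$
is $f$-paintable.
\end{lem}

Here Painter simply colors a kernel of the presented set. For the rest of the
paper, fix an integer $\Delta\ge50$. In a graph $G$ with $\Delta(G)\le\Delta$,
let
\[
r(v)=d(v)-\Delta+2,
\]
and note that $r(v)\le2$.

\begin{defn}
A nonempty set $U\subseteq V(G)$ is \emph{reducible} if $G[U]$ satisfies the
hypothesis of Theorem~\ref{AT-thm} or of Lemma~\ref{BBS} with
$f(v)=d_U(v)-r(v)+1$. That is, each $v\in U$ must have exponent, or outdegree,
at most $d_U(v)-r(v)$. A nonempty graph $G$ is \emph{irreducible} if it is
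claw-free, has $\Delta(G)\le\Delta$ and $\omega(G)<\Delta$, and has no reducible
set.
\end{defn}

This is a variant of the term \emph{BK-free} in~\cite{CR}. If $r(v)\le0$, then
$\{v\}$ is reducible. So in an irreducible graph every degree is $\Delta-1$ or
$\Delta$. Our task is to show that no irreducible graph exists.

All of our kernel-perfect orientations come from the next lemma. Its proof
combines an argument of Kostochka and Yancey~\cite{KY} with the rejection step
in the Gale--Shapley algorithm~\cite{GS}, which underlies Galvin's
theorem~\cite{Galvin}; see also~\cite{SSW}.

\begin{lem}
\label{rows}
Let $\Delta(G)\le\Delta$, and let a nonempty set $U\subseteq V(G)$ be
partitioned into cliques, called \emph{rows}. Say that two vertices of $U$ are
\emph{linked} if they are adjacent and lie in different rows. Then $U$ is
reducible if it has a partition $(A,B)$ such that
\begin{enumerate}
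\item[(1)] each row contains at least two vertices of $A$;
\item[(2)] each $a\in A$ is linked to at least $r(a)$ vertices of $B$; and
\item[(3)] if $a,a'\in A$ are linked, then each other vertex of $U$ is linked to
both or to neither.
\end{enumerate}
\end{lem}
\begin{proof}
Order $U$ linearly, with all of $B$ before all of $A$. Direct each edge of
$G[B]$ both ways. Direct each other edge toward its earlier end if it lies in a
row, and toward its later end if it does not. Each vertex $v$ has at least
$r(v)$ edges directed only toward $v$, by (1) if $v\in B$ and by (2) if
$v\in A$. So $d^+(v)\le d_U(v)-r(v)$.

We show by induction that each $Z\subseteq U$ has a kernel. Let $I$ be the set
of vertices in $Z$ that are linked to no later vertex of $A\cap Z$.

First suppose that $I$ contains some $b\in B$. Every neighbor of $b$ in $Z$
sends an arc to $b$, so we add $b$ to a kernel of $Z\setminus N[b]$. Thus we may
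assume that $I\subseteq A$.

Next suppose that $a,a'\in I$ lie in the same row, with $a$ before $a'$. The
outneighbors of $a$ in $Z$ are earlier vertices of that row, so $a'$ sends an
arc to each of them, and also to $a$. Hence a kernel of $Z\setminus\{a'\}$ is a
kernel of $Z$.

In the remaining case $I$ is independent, and we show that it is a kernel. Given
$u\in Z\setminus I$, let $a$ be the last vertex of $A\cap Z$ linked to $u$. It
comes after $u$, so $u$ sends an arc to $a$. If $a$ were linked to a later
vertex of $A\cap Z$, then by (3) so would $u$ be, contrary to the choice of $a$.
Thus $a\in I$.
\end{proof}

\section{Reduction from Claw-free Graphs to Large Cliques}
\label{structure}
Throughout this section, $G$ is an irreducible graph. In Section~\ref{overlap}
we show that its maximal cliques overlap very little. In
Section~\ref{junctions} we describe the edges that lie in no large clique.

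\subsection{Handling overlapping cliques}
\label{overlap}
Several of the configurations in the next proof are among those checked one at a
time in~\cite{CR}. We get them all from a single coefficient, by using the
antisymmetry of the graph polynomial. Related cancellation arguments, phrased in
terms of Eulerian subgraphs, appear in~\cite{CR-squares,KR-edges}.

\begin{lem}
\label{twins}
If a $4$-clique $S$ has two nonadjacent common neighbors, then all vertices of
$S$ have degree $\Delta$ and have the same closed neighborhood.
\end{lem}
\begin{proof}
Let $x$ and $y$ be these neighbors, label $S$ arbitrarily as
$\{v_1,v_2,v_3,v_4\}$, and let $F=S\cup\{x,y\}$. Let $P$ be the graph polynomial
of $G[F]$, and let
\[
M=v_1^3v_2^3v_3^2v_4\,x^2y^2 .
\]
Each $w\in F$ has exponent at most $d_F(w)-2$ in $M$. Write $c(w)$ for the
coefficient of $wM$ in $P$.

Up to sign, $(x-y)P$ is the Vandermonde determinant in six variables. So its
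coefficient of $v_1^4v_2^3v_3^2v_4$, as a polynomial in $x$ and $y$, is
$\pm(x^5-y^5)$. Dividing by $x-y$ and reading off the term $x^2y^2$ gives
$c(v_1)=\pm1$. Swapping $v_1$ with $v_2$ negates $P$ and fixes $M$. Hence, after
choosing the sign of $P$, we have
\[
c(v_1)=1,\qquad c(v_2)=-1,\qquad c(w)=0\ \text{ for all other $w\in F$}.
\]

\claim{1}{Each vertex of $S$ has degree $\Delta$.}
If not, then we may assume that $r(v_1)=1$. Now the monomial $v_1M$ shows that
$F$ is reducible.
\smallskip

For a vertex $z\notin F$, let $m_z=\prod w$ and $\sigma(z)=\sum c(w)$, where $w$
ranges over $N(z)\cap F$. The edges from $z$ to $F$ contribute to the graph
polynomial the factor
\[
g_z=\prod_w(w-z)=m_z-z\sum_w\frac{m_z}{w}+(\text{terms divisible by $z^2$}).
\]
Call $z$ \emph{mixed} if it has both a neighbor and a nonneighbor in $S$. A
mixed vertex is adjacent to $x$ or $y$, since $G$ is claw-free.

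\claim{2}{Each mixed vertex $z$ has exactly one neighbor in $S$.}
Otherwise $d_F(z)\ge3$. Label $S$ so that $z$ is adjacent to $v_1$ but not to
$v_2$. The coefficient of $zm_zM$ in $g_zP$ is $-\sigma(z)=-1$. In this
monomial, each vertex $u$ of $U=F\cup\{z\}$ has exponent at most $d_U(u)-2$. So
$U$ is reducible, a contradiction.

\claim{3}{Mixed vertices $z$ and $z'$ with different neighbors in $S$ are
nonadjacent.}
Suppose they are adjacent, and label their neighbors in $S$ as $v_1$ and $v_2$,
respectively. Let $U=F\cup\{z,z'\}$. The graph polynomial of $G[U]$ is
$(z'-z)g_zg_{z'}P$, and its coefficient of $zz'm_zm_{z'}M$ is
$-\sigma(z)+\sigma(z')=-2$. Since $z$ and $z'$ each have at least three
neighbors in $U$, again each $u\in U$ has exponent at most $d_U(u)-2$. So $U$ is
reducible, a contradiction.

\claim{4}{No vertex is mixed.}
By Claim~1, the vertices of $S$ all have the same number of mixed neighbors.
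Suppose this number is positive, and choose a mixed neighbor $z_i$ of each
$v_i$. Two of the $z_i$ have a common neighbor in $\{x,y\}$; say $z_1$ and $z_2$
are adjacent to $x$. By Claims~2 and~3, the set $\{x,z_1,z_2,v_3\}$ induces a
claw, a contradiction.
\smallskip

Claims~1 and~4 together prove the lemma.
\end{proof}

\begin{lem}
\label{three}
The graph $G$ has no induced $K_6-e$. Thus, if $K$ is a maximal clique, then
each vertex outside $K$ has at most three neighbors in $K$, and each clique not
contained in $K$ has at most three vertices in $K$.
\end{lem}
\begin{proof}
Suppose that a clique $S=\{v_1,v_2,v_3,v_4\}$ has two nonadjacent common
neighbors. By Lemma~\ref{twins}, its vertices share a closed neighborhood $R$ of
size $\Delta+1$. The nonedges in $R$ contain no triangle, since $G$ is
claw-free, and do not all meet one vertex, since $\omega(G)<\Delta$. So two of
them are disjoint. Let $A\subseteq R\setminus S$ consist of their four ends.

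If $G[A]$ has an induced path on three vertices, with middle vertex $a$, then
Lemma~\ref{twins} applied to $\{a,v_1,v_2,v_3\}$ gives $N[a]=R$. This is
impossible, as $a$ has a nonneighbor in $A$. So each component of $G[A]$ is a
clique. There are at most two components, since $G$ is claw-free, and each
contains at most one end of each chosen nonedge. Thus $G[A]$ consists of two
disjoint edges, $a_1a_2$ and $a_3a_4$. Now Lemma~\ref{rows}, with $B=S$ and rows
$\{a_1,a_2,v_1,v_2\}$ and $\{a_3,a_4,v_3,v_4\}$, shows that $A\cup S$ is
reducible. This contradiction proves the first statement.

A vertex outside $K$ has a nonneighbor in $K$, so four neighbors in $K$ would
give an induced $K_6-e$. The statement about cliques follows at once.
\end{proof}

\begin{lem}
\label{two-cliques}
Each vertex $v$ lies in distinct maximal cliques $K$ and $K'$ such that
$N[v]=K\cup K'$ and $\Delta+1\le|K|+|K'|\le\Delta+4$. Every other maximal clique
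containing $v$ has size at most~$5$.
\end{lem}
\begin{proof}
The set $N(v)$ has no independent triple, so the Ramsey bound
$R(3,5)\le\binom62=15$ puts $v$ in a maximal clique $K$ with $|K|\ge6$. By
Lemma~\ref{three}, any two vertices of $N(v)\setminus K$ together have at most
five neighbors in $K$. So they have a common nonneighbor in $K$, and they must
be adjacent to avoid a claw. Hence $(N(v)\setminus K)\cup\{v\}$ extends to a
maximal clique $K'$, and $N[v]=K\cup K'$. Since $|N[v]|\ge\Delta>\omega(G)$, we
have $K\ne K'$. The bounds on $|K|+|K'|$ hold because
$\Delta\le|K\cup K'|\le\Delta+1$ and $1\le|K\cap K'|\le3$. Any other maximal
clique containing $v$ lies in $K\cup K'$ and has at most two vertices besides
$v$ in each of $K$ and $K'$.
\end{proof}

\subsection{Handling edges outside the large cliques}
\label{junctions}
A \emph{large clique} is a maximal clique with at least 24 vertices. By
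Lemma~\ref{two-cliques}, each vertex lies in either one or two large cliques. We
call it \emph{thin} in the first case and \emph{thick} in the second. The closed
neighborhood of a thick vertex is the union of its two large cliques. For a thin
vertex $v$, let $K(v)$ be its large clique and let $Q(v)=N(v)\setminus K(v)$.

\begin{lem}
\label{thin}
If $v$ is thin, then $|K(v)|\ge28$, and $Q(v)$ is a clique of size at least
$r(v)$ whose vertices are all thin. If $v$ is thick, then at least one of its
large cliques has no thin vertex.
\end{lem}
\begin{proof}
Let $v$ be thin. Lemma~\ref{two-cliques} shows that $Q(v)$ is a clique and that
$|K(v)|\ge\Delta+1-23=\Delta-22\ge28$. Also
$|Q(v)|=d(v)+1-|K(v)|\ge r(v)$, since $|K(v)|\le\Delta-1$. If some $u\in Q(v)$
were thick, then one of its large cliques would contain $v$. That clique would
be $K(v)$, but $u\notin K(v)$.

If both large cliques of a thick vertex contained thin vertices, then their
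sizes would sum to at least $2(\Delta-22)>\Delta+4$, contrary to
Lemma~\ref{two-cliques}.
\end{proof}

Form a graph $J$ on the thin vertices by keeping each edge $uv$ of $G$ with
$K(u)\ne K(v)$. The neighborhood of $v$ in $J$ is $Q(v)$. A \emph{junction} is
the vertex set of a component of $J$. Since each $Q(v)$ is nonempty, each
junction meets at least two large cliques.

\begin{lem}
\label{junction}
Let $C$ be a junction that meets exactly $k$ large cliques. If $k\ge3$, then $C$
is a clique and $|C|\le3k$. If $k=2$, then $|C|\le14$.
\end{lem}
\begin{proof}
First let $k\ge3$. Since $J[C]$ is connected, it has two incident edges that
join different pairs of large cliques. As each $Q(v)$ is a clique, their ends
form a triangle that meets three large cliques. Extend this triangle to a
maximal clique $T$ of $G[C]$. If $T\ne C$, then there exist $u\in T$ and
$z\in Q(u)\setminus T$. Choose $w\in T$ outside $K(u)\cup K(z)$. Both $w$ and
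$z$ lie in $Q(u)$, so they are adjacent, and $z\in Q(w)$. Each vertex of $T$ is
outside $K(u)$ or outside $K(w)$, so $T\subseteq Q(u)\cup Q(w)$. Both of these
cliques contain $z$, so $T\cup\{z\}$ is a clique, a contradiction. Thus $C$ is a
clique, and $|C|\le3k$ by Lemma~\ref{three}.

Now suppose that $C$ meets only the large cliques $K$ and $K'$, and that
$|C|\ge15$; say $|C\cap K'|\ge8$. Each vertex of $C\cap K'$ has a neighbor in
$C\cap K$, and each vertex of $C\cap K$ has at most three neighbors in $K'$. So
we can choose two vertices of $C\cap K$, and then two vertices of $C\cap K'$
adjacent to neither. Let $A$ consist of these four vertices, let
$B=C\setminus A$, and take $C\cap K$ and $C\cap K'$ as rows. No two vertices of
$A$ are linked, so $Q(a)\subseteq B$ for each $a\in A$. By Lemmas~\ref{thin}
and~\ref{rows}, the set $C$ is reducible, a contradiction.
\end{proof}

\section{Counting Large Cliques}
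\label{counting}
To finish, we apply Lemma~\ref{rows} once more, now with rows taken from many
large cliques. We find them with a standard consequence of Hall's Theorem, which
is a form of Hakimi's orientation theorem~\cite{Hakimi}. Kostochka and
Yancey~\cite{KY} and Kierstead and Rabern~\cite{KR} build kernel-perfect
orientations from edge counts in a similar way.

\begin{lem}
\label{hall}
Let $\Gamma$ be a nonempty graph and let $\rho:V(\Gamma)\to\mathbb{Z}^+$ satisfy
$|E(\Gamma)|\ge\sum_t\rho(t)$. Then for some nonempty $Z\subseteq V(\Gamma)$ we
can assign to each $t\in Z$ exactly $\rho(t)$ of its incident edges in
$\Gamma[Z]$, with no edge assigned twice.
\end{lem}
\begin{proof}
Write $e(Z)=|E(\Gamma[Z])|$ and $\rho(Z)=\sum_{t\in Z}\rho(t)$. Choose a minimal
nonempty $Z$ with $e(Z)\ge\rho(Z)$. For each nonempty $Z'\subseteq Z$, we have
$e(Z\setminus Z')\le\rho(Z\setminus Z')$, so at least $\rho(Z')$ edges of
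$\Gamma[Z]$ meet $Z'$. Now apply Hall's Theorem, with $\rho(t)$ copies of each
$t\in Z$.
\end{proof}

\begin{lem}
\label{none}
No graph is irreducible.
\end{lem}
\begin{proof}
Suppose that $G$ is irreducible, with $n_1$ thin vertices and $n_2$ thick
vertices. We divide the large cliques into families $\X$ and $\Y$. Put each one
that contains a thin vertex in $\X$, and place the others by independent fair
coin flips. By Lemma~\ref{thin}, each thick vertex has one large clique in each
family with probability $1/2$. Fix an outcome in which this happens for at least
$n_2/2$ thick vertices.

A \emph{column} is either a member of $\Y$ or a junction. Let $\Gamma$ be the
bipartite graph with $\X$ on one side and the columns on the other, in which
$KC$ is an edge when $K\cap C\ne\emptyset$. Let $\rho(C)=1$ for each junction
$C$ that meets only two large cliques, and let $\rho=2$ on all other vertices of
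$\Gamma$. By Lemma~\ref{junction}, each column $C$ with $\rho(C)=2$ is a clique.

\claim{1}{If $KC$ is an edge of $\Gamma$ and $v\in K\cap C$, then $v$ lies in no
other member of $\X$ and in no other column, and $N(v)\subseteq K\cup C$.}
If $C\in\Y$, then $v$ is thick and its large cliques are $K$ and $C$. If $C$ is
a junction, then $v$ is thin, $K=K(v)$, and $Q(v)\subseteq C$. In both cases the
claim follows.

\claim{2}{$|E(\Gamma)|\ge\sum_t\rho(t)$.}
Two large cliques share at most three vertices, so at least $n_2/6$ edges of
$\Gamma$ meet $\Y$. A junction $C$ that meets $k$ large cliques has degree $k$
in $\Gamma$, since these cliques are all in $\X$. By Lemma~\ref{junction}, we
have $k-\rho(C)=1\ge|C|/14$ if $k=2$, and $k-\rho(C)\ge k/3\ge|C|/9$ if $k\ge3$.
The junctions partition the thin vertices, so
\[
|E(\Gamma)|-\sum_t\rho(t)\ \ge\ \frac{n_1}{14}+\frac{n_2}{6}-2|\X\cup\Y|.
\]
To count the large cliques, let each large clique $K$ give weight $1/|K|$ to
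each of its vertices. A thin vertex gets at most $1/28$ and a thick vertex at
most $2/24$. Thus $|\X\cup\Y|\le n_1/28+n_2/12$, which proves the claim.

\claim{3}{$G$ has a reducible set.}
Take a set $Z$ and an assignment of edges from Lemma~\ref{hall}. For each edge
$KC$ assigned to its end $K\in\X$, put \emph{one} vertex of $K\cap C$ into $A$.
For each edge $KC$ assigned to its column $C$, put \emph{all} of $K\cap C$ into
$B$. Let $U=A\cup B$. By Claim~1, distinct edges of $\Gamma$ give disjoint sets
$K\cap C$. So $A$ and $B$ are disjoint, and the cliques $U\cap K$ with
$K\in\X\cap Z$ partition the nonempty set $U$. We take these as rows and check
the conditions of Lemma~\ref{rows}. Condition (1) holds since each
$K\in\X\cap Z$ is assigned two edges.

For (2), let $a\in A$ come from the edge $KC$. Then $C\in Z$, so $C$ is assigned
$\rho(C)$ edges other than $KC$. If $\rho(C)=2$, then $C$ is a clique, and each
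of these two edges supplies a vertex of $B$ linked to $a$. If $\rho(C)=1$, then
$C$ is assigned its only other edge, so
$Q(a)\subseteq C\setminus K\subseteq B$; and $|Q(a)|\ge r(a)$ by
Lemma~\ref{thin}.

For (3), suppose that this vertex $a$ is linked to some $a'\in A$. By Claim~1,
$C$ is also the column of $a'$. We just saw that $C\setminus K\subseteq B$ when
$\rho(C)=1$, so $\rho(C)=2$ and $C$ is a clique. Since $U\cap K\cap C=\{a\}$,
Claim~1 shows that $a$ is linked to precisely the other vertices of $U\cap C$.
The same holds for $a'$, which gives (3).
\smallskip

Claim~3 contradicts our choice of $G$.
\end{proof}

All that remains is to assemble Painter's strategy. We first recall the
statement.

\begin{MainAgain}
Let $\Delta\ge50$ be an integer. If $G$ is claw-free, $\Delta(G)\le\Delta$, and
$\omega(G)<\Delta$, then $\chip(G)\le\Delta-1$. Moreover, Painter can win by
partitioning $V(G)$ and playing on each part according to either the
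Alon--Tarsi Theorem or the kernel method.
\end{MainAgain}
\begin{proof}
The hypotheses pass to induced subgraphs, so by Lemma~\ref{none} we can delete
reducible sets one after another until nothing is left. Reversing their order
gives a partition $U_1,\ldots,U_m$ of $V(G)$ in which each $U_i$ is reducible in
$G[U_1\cup\cdots\cup U_i]$. For $v\in U_i$, let $p(v)$ be the number of
neighbors of $v$ in earlier parts. With $r$ computed in
$G[U_1\cup\cdots\cup U_i]$, we have $d_{U_i}(v)-r(v)+1=\Delta-1-p(v)$. So
Theorem~\ref{AT-thm} or Lemma~\ref{BBS} gives Painter a winning strategy on
$G[U_i]$ for $f(v)=\Delta-1-p(v)$.

In each round, Painter treats $U_1,\ldots,U_m$ in order. In $U_i$, Painter skips
each presented vertex that has a neighbor already colored in this round, and
passes the other presented vertices to the strategy for $U_i$. A vertex $v$ is
skipped at most $p(v)$ times, and it is colored by the time it has been passed
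on $f(v)$ times. Hence it is colored by the time it has been presented
$\Delta-1$ times.
\end{proof}

\begin{cor}
Every claw-free graph $G$ with $\Delta(G)\ge50$ satisfies
\[
\chil(G)\le\chip(G)\le\max\{\omega(G),\Delta(G)-1\}.
\]
\end{cor}
\begin{proof}
Apply Theorem~\ref{main} with $\Delta=\max\{\Delta(G),\omega(G)+1\}$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AT}
N.~Alon and M.~Tarsi, \emph{Colorings and orientations of graphs},
Combinatorica \textbf{12} (1992), 125--134.

\bibitem{BK}
O.~V. Borodin and A.~V. Kostochka, \emph{On an upper bound of a graph's
chromatic number, depending on the graph's degree and density}, J. Combin.
Theory Ser. B \textbf{23} (1977), 247--250.

\bibitem{BKW}
O.~V. Borodin, A.~V. Kostochka, and D.~R. Woodall, \emph{List edge and list
total colourings of multigraphs}, J. Combin. Theory Ser. B \textbf{71} (1997),
184--204.

\bibitem{CKR}
I.~Choi, H.~A. Kierstead, and L.~Rabern, \emph{The list version of the
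Borodin--Kostochka conjecture for graphs with large maximum degree}, Discrete
Math. \textbf{346} (2023).

\bibitem{CS}
M.~Chudnovsky and P.~Seymour, \emph{The structure of claw-free graphs}, Surveys
in Combinatorics 2005, Cambridge Univ. Press, 2005, 153--171.

\bibitem{CR-claw}
D.~W. Cranston and L.~Rabern, \emph{Coloring claw-free graphs with $\Delta-1$
colors}, SIAM J. Discrete Math. \textbf{27} (2013), 534--549.

\bibitem{CR-squares}
D.~W. Cranston and L.~Rabern, \emph{Painting squares in $\Delta^2-1$ shades},
arXiv:1311.1251 (2013).

\bibitem{CR}
D.~W. Cranston and L.~Rabern, \emph{List-coloring claw-free graphs with
$\Delta-1$ colors}, arXiv:1508.03574 (2015).

\bibitem{DKM}
Z.~Dvo\v{r}\'ak, R.~J. Kang, and D.~Mik\v{s}an\'ik, \emph{On Borodin--Kostochka
conjecture for correspondence coloring}, arXiv:2603.14427 (2026).

\bibitem{GS}
D.~Gale and L.~S. Shapley, \emph{College admissions and the stability of
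marriage}, Amer. Math. Monthly \textbf{69} (1962), 9--15.

\bibitem{Galvin}
F.~Galvin, \emph{The list chromatic index of a bipartite multigraph}, J. Combin.
Theory Ser. B \textbf{63} (1995), 153--158.

\bibitem{Hakimi}
S.~L. Hakimi, \emph{On the degrees of the vertices of a directed graph}, J.
Franklin Inst. \textbf{279} (1965), 290--308.

\bibitem{KR-edges}
H.~A. Kierstead and L.~Rabern, \emph{Improved lower bounds on the number of
edges in list critical and online list critical graphs}, arXiv:1406.7355 (2014).

\bibitem{KR}
H.~A. Kierstead and L.~Rabern, \emph{Extracting list colorings from large
independent sets}, arXiv:1512.08130 (2015).

\bibitem{KY}
A.~Kostochka and M.~Yancey, \emph{Ore's conjecture on color-critical graphs is
almost true}, J. Combin. Theory Ser. B \textbf{109} (2014), 73--101.

\bibitem{RV}
B.~Rabern and C.~Vlessis, \emph{A partition proof of the Borodin--Kostochka
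conjecture}, arXiv:2612.39535 (2026).

\bibitem{Reed}
B.~Reed, \emph{A strengthening of Brooks' theorem}, J. Combin. Theory Ser. B
\textbf{76} (1999), 136--149.

\bibitem{SSW}
B.~Sands, N.~Sauer, and R.~Woodrow, \emph{On monochromatic paths in
edge-coloured digraphs}, J. Combin. Theory Ser. B \textbf{33} (1982), 271--275.

\bibitem{Schauz-paint}
U.~Schauz, \emph{Mr. Paint and Mrs. Correct}, Electron. J. Combin. \textbf{16}
(2009), \#R77.

\bibitem{Schauz-AT}
U.~Schauz, \emph{Flexible color lists in Alon and Tarsi's theorem, and time
scheduling with unreliable participants}, Electron. J. Combin. \textbf{17}
(2010), \#R13.

\bibitem{Wang}
H.~Wang, \emph{A proof of the Borodin--Kostochka conjecture}, arXiv:2612.33470
(2026).

\end{thebibliography}
\end{document}
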